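# On the Length of Witnesses for Selective Unboundedness of VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For vector addition systems with states of dimension $d$ and magnitude $N$, boundedness and Demri's generalized unboundedness properties are known to have witness runs of length $N^{2^{O(d\log d)}}$. Lipton's lower bound is $N^{2^{\Omega(d)}}$, and it is known to be tight for coverability. We show that for boundedness the factor $\log d$ cannot be removed, and we determine the constant in front of it. The worst-case length of a shortest witness is $N^{d^{(1/2+o(1))d}}$, both for boundedness and for generalized unboundedness. The nondeterministic space complexity is $d^{(1/2+o(1))d}\log N$, so boundedness is provably harder than coverability in terms of the dimension. The same complexity bounds hold for termination, place boundedness, regularity, strong promptness and reversal-boundedness.

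## 1 Introduction

**Boundedness.** A vector addition system with states (VASS) is a finite automaton that acts on $d$ nonnegative counters and has no zero test. It is unbounded exactly when it has a self-covering run, that is, a run whose last configuration is strictly above an earlier one [12]. Let $N$ bound the number of states and the integers in the input. By the work of Lipton [15], Rackoff [17], and Rosier and Yen [18], the worst-case length of a shortest self-covering run lies between $N^{2^{\Omega(d)}}$ and $N^{2^{O(d\log d)}}$.

The same gap existed for coverability until Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki [13] lowered the upper bound to $N^{2^{O(d)}}$. For boundedness the gap has remained. The closest recent work [3] replaces $d$ by the geometric dimension $g\le d$. It obtains the exponent $2^{O(g)}$ for coverability and $2^{O(g\log g)}$ for boundedness.

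**Selective unboundedness.** Deciding whether a chosen counter is unbounded, or whether the language of a VASS is regular, calls for witnesses with several loops. Demri [6] introduced generalized unboundedness properties to treat such questions uniformly; see [1, 2] for related logics. His main theorem states that checking these properties is ExpSpace-complete, and in PSpace for each fixed dimension. The proof gives witnesses of length $N^{d^{O(d)}}$ with an unspecified constant, and the hardness comes from Lipton's construction.

**Our contribution.** We improve both the upper and the lower bound.

1. Every satisfied generalized unboundedness property has a witness of length at most $N^{d^{d/2}2^{O(d)}}$ (Corollary 4.3).
2. There are unbounded VASS all of whose self-covering runs have length at least $N^{d^{d/2-o(d)}}$ (Theorem 5.3(I)). Hence the bound of [13] does not extend to boundedness, and the exponent $2^{O(g\log g)}$ of [3] cannot be lowered to $2^{o(g\log g)}$.
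3. The constant $1/2$ is also optimal for algorithms. This is unconditional for nondeterministic space, and holds for deterministic time under the Exponential Time Hypothesis (Theorem 5.3(II, III)).
4. These complexity bounds carry over to the other problems listed in the abstract (Corollary 6.1).

The upper bound combines Rackoff's induction, Demri's pseudo-runs and the thin configurations of [13]. The additional observation is that a loop has to be shortened by integer programming only when its configurations form an antichain. The expensive step of the induction is then paid once for every two counters.

The lower bound uses three known ideas: complementary counters [15], weak multiplication [16], and zero tests certified by one linear quantity which shows that loops were iterated maximally [4, 5, 14]. A chain of $k$ auxiliary counters and two bounded counters raise the range of such tests from $H$ to $H^{k+1}$. Spending a fresh chain at each step would give only $2^{O(d)}$. The new point is that the chain can be reused. We operate it in fixed proportions, enforced by the very tests that it certifies, and the deviations from these proportions behave as fresh counters (Lemma 5.1).

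## 2 Preliminaries

Logarithms are in base 2, and $[a,b]$ denotes a set of integers.

**VASS.** A VASS is a triple $\mathcal V=(Q,d,\delta)$ with a finite set $Q$ of states, a dimension $d\ge1$, and a finite set $\delta\subseteq Q\times\mathbb Z^d\times Q$ of transitions. A *pseudo-configuration* is an element of $Q\times\mathbb Z^d$, and a *configuration* is an element of $Q\times\mathbb N^d$. We write $c\preceq c'$ if $c$ and $c'$ have the same state and $c$ is componentwise at most $c'$. We write $c\prec c'$ if moreover $c\ne c'$. An *initialized* VASS comes with a configuration $c_0$.

**Runs.** A *path* $\pi$ is a sequence of consecutive transitions. Its *effect* $\mathrm{eff}(\pi)$ is the sum of their vectors, and it is *closed* if it ends in the state where it starts. Applying a path to a pseudo-configuration gives a *pseudo-run*. This is a *run* if no counter is ever negative.

A run $c_0\to^*c\to^+c'$ is *self-covering* if $c\prec c'$. Such a run exists iff infinitely many configurations are reachable [12]. Similarly, by Dickson's lemma, there is an infinite run iff there is a run $c_0\to^*c\to^+c'$ with $c\preceq c'$.

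**Sizes.** The *magnitude* of an initialized VASS is the least integer $N\ge\max(2,|Q|)$ that exceeds the absolute value of every integer in $\delta$ and $c_0$.

## 3 Generalized Unboundedness Properties

### 3.1 Witness runs

Following [6], a *generalized unboundedness property* is a sequence $\mathcal P=(\mathcal I_1,\dots,\mathcal I_K)$ of $d$-tuples of possibly infinite intervals. A *witness* for $\mathcal P$ is a run from $c_0$ along a path $\sigma_1\pi_1\cdots\sigma_K\pi_K$ such that, for all $h\in[1,K]$ and $j\in[1,d]$:

- **(P0)** $\pi_h$ is closed.
- **(P1)** $\mathrm{eff}(\pi_h)(j)\in\mathcal I_h(j)$.
- **(P2)** If $\mathrm{eff}(\pi_h)(j)<0$, then $\mathrm{eff}(\pi_{h'})(j)>0$ for some $h'<h$.

The *generalized unboundedness problem* asks whether a witness exists. For its instances we also require the magnitude $N$ to be at least $K$ and to exceed the absolute values of the finite endpoints of the intervals.

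Let $\mathrm{ex}(d)$ be the least $e$ such that every positive instance of dimension $d$ has a witness of length at most $N^e$. Define $\mathrm{ex_b}(d)$ in the same way for self-covering runs of unbounded VASS. A self-covering run is a witness for one of $d$ properties with $K=1$ and finite endpoints in $\{0,1\}$. Therefore $\mathrm{ex_b}(d)\le \mathrm{ex}(d)$.

### 3.2 From runs to pseudo-runs

Until the end of Section 4 we fix a positive instance and one of its witnesses. Let $\mathrm{cut}(v)$ be the vector $v$ with entries above $N$ replaced by $N$ and entries below $-N$ replaced by $-N$. Conditions (P1) and (P2) depend only on the vectors $\mathrm{cut}(\mathrm{eff}(\pi_h))$. Let $\tau_1,\dots,\tau_K$ be these vectors for the fixed witness.

For $I\subseteq[1,d]$ put
$$I_h=\{j\in I:\ \tau_{h'}(j)\le 0\text{ for all }h'<h\}.$$
Then $I=I_1\supseteq I_2\supseteq\cdots$, and $\tau_h$ is nonnegative on $I_h$ by (P2).

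For $l\in[1,K+1]$, an *$(I,l)$-path from a pseudo-configuration $c$* is a path $\sigma_l\pi_l\cdots\sigma_K\pi_K$ from the state of $c$ such that, for every $h\in[l,K]$:

- $\pi_h$ is closed and $\mathrm{cut}(\mathrm{eff}(\pi_h))=\tau_h$;
- in the pseudo-run from $c$, the counters in $I_h$ are nonnegative along $\sigma_h\pi_h$, endpoints included.

This is a variant of the approximation properties of [6]. The fixed witness is a $([1,d],1)$-path from $c_0$. We use three facts for $l\le K$.

- **(F1)** An $(I,l)$-path from $c$ is also one from every $c'$ that has the same state and is at least $c$ on $I_l$.
- **(F2)** If $\sigma$ leads from $c$ to $c'$ and keeps $I_l$ nonnegative, and $\rho$ is an $(I,l)$-path from $c'$, then $\sigma\rho$ is an $(I,l)$-path from $c$.
- **(F3)** Every pseudo-configuration along the part $\sigma_l\pi_l$ of an $(I,l)$-path has an $(I,l)$-path of its own.

The first two are immediate, and so is (F3) for a position in $\sigma_l$. From a position in $\pi_l$, finish $\pi_l$ and continue with $\pi_l\sigma_{l+1}\cdots\pi_K$. This works by (F1) and (F2), because $\tau_l\ge0$ on $I_l$.

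The next lemma is [6, Lemma 3.6] with an exponent that does not depend on $K$.

**Lemma 3.1.** *If there is a $([1,d],1)$-path of length $L$ from $c_0$, then there is a witness of length at most $(1+NL)^{d+1}$.*

*Proof.* For a counter $j$, let $h(j)$ be the least $h$ with $\tau_h(j)>0$, or $\infty$ if there is none. The loops before $\pi_{h(j)}$ have effect zero on $j$, and $j$ is nonnegative up to the end of $\pi_{h(j)}$. Let $h_1<\dots<h_r$ be the finite values of $h(\cdot)$, so $r\le d$. For $i=r,\dots,1$ put
$$n_i=NL\Big(1+\sum_{i'>i}n_{i'}\Big),$$
and append $n_i$ copies of $\pi_{h_i}$ to $\sigma_{h_i}$. Conditions (P0)–(P2) still hold.

Suppose $h(j)=h_i$. Copies of earlier loops only repeat earlier values of $j$, and copies of $\pi_{h_i}$ shift its values upwards. So $j$ stays nonnegative until the end of $\pi_{h_i}$, where it is at least $n_i$. At most $n_i/N$ steps remain, so it never becomes negative. A counter with $h(j)=\infty$ takes no new values.

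We thus have a run, of length at most $L(1+\sum_i n_i)=L(1+NL)^r$. ∎

## 4 Upper Bound

### 4.1 Short closed walks

The following is a quantitative form of a step in [17]. As in [7], we use the Steinitz lemma [9]: vectors of $\mathbb R^d$ that have norm at most $R$ and sum to zero can be ordered so that all partial sums have norm at most $dR$. We use the maximum norm.

**Lemma 4.1.** *Consider a directed multigraph with at most $S$ vertices and edge weights in $[-N,N]^d$. For every closed walk $\pi$ there is a closed walk $\pi'$ at the same vertex, of length at most $(6dNS^2)^{d+1}$, with $\mathrm{cut}(\mathrm{eff}(\pi'))=\mathrm{cut}(\mathrm{eff}(\pi))$.*

*Proof.* Split $\pi$ at the first visit of each vertex, and remove simple cycles from each piece until it is a simple path. This leaves a closed walk $\pi_0$ of length at most $S^2$ through all the vertices of $\pi$. Any selection of the removed cycles can be inserted into $\pi_0$.

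Put $\tau=\mathrm{cut}(\mathrm{eff}(\pi))$. Form a multiset of vectors consisting of:

- the distinguished vector $\mathrm{eff}(\pi_0)-\tau$;
- the effects of the removed cycles;
- for each $j$, exactly $|\mathrm{eff}(\pi)(j)-\tau(j)|$ copies of the $j$-th unit vector multiplied by $-\mathrm{sign}(\tau(j))$.

These vectors sum to zero and have norm at most $R=2NS^2$. Take a minimal zero-sum submultiset containing the distinguished vector, and order its $n$ elements by the Steinitz lemma. The partial sums of $0,\dots,n-1$ terms are distinct. Otherwise the submultiset would split into two nonempty zero-sum parts, against minimality. Hence $n\le(2dR+1)^d\le(5dNS^2)^d$.

Insert the selected cycles into $\pi_0$. The resulting effect differs from $\tau$ only in coordinates with $|\tau(j)|=N$, and there only away from zero. So its cut is $\tau$. The length is at most $S^2+Sn\le(6dNS^2)^{d+1}$. ∎

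### 4.2 Bounding the length of pseudo-runs

Put
$$\mu=(6dN)^{d+1},\qquad \gamma=\lceil4\sqrt d\,\rceil,\qquad g(i)=\mu^{\gamma^{i+2}},\qquad S_i=\mu^{2\gamma^{i+1}}\qquad(i\ge-1).$$
Since $\gamma\ge2$, we have
$$\mu\prod_{0\le j<i}g(j)\le S_i\qquad(i\ge -1).\tag{1}$$

**Lemma 4.2.** *If there is an $(I,l)$-path from $c$, then there is one of length at most $g(|I|)$.*

*Proof.* We use induction on $i=|I|$. Put
$$A=S_i+\mu S_{i-1}^{2(d+1)},\qquad D=S_i\big(1+Ng(i-1)\big)+g(i-1).$$
By a second, downward induction on $l$ we prove the bound $(K+1-l)A+D$. For $l=K+1$ the path is empty. So let $l\le K$, let $\sigma_l\pi_l\cdots\sigma_K\pi_K$ be an $(I,l)$-path from $c$, and put $J=I_l$.

The *view* of a pseudo-configuration consists of its state and its values on $J$. A nonnegative view is *high* if, for some $J'\subsetneq J$, all counters in $J\setminus J'$ are at least $Ng(|J'|)$. Otherwise it is *low*.

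*High views have short paths.* Suppose $c'$ has a high view and an $(I,l)$-path. That path is also a $(J',l)$-path. By the first induction there is a $(J',l)$-path from $c'$ of length at most $g(|J'|)\le g(i-1)$. The counters in $J\setminus J'$ stay nonnegative along it, so it is an $(I,l)$-path.

*Low views are few.* In a low view, the $(j+1)$-th smallest value is below $Ng(j)$, for $0\le j<|J|$. A view is determined by its state, a permutation that sorts its values, and the sorted values. As $|Q|\,d!\,N^d\le\mu$, inequality (1) shows that there are at most $S_i$ low views.

Two views that share all these data except the largest value are comparable. Hence **an antichain of low views has at most $S_{i-1}$ elements**. This also holds when $J=\emptyset$.

A walk through views is shortened by cutting out factors between equal views. We distinguish three cases.

**Case 1: some view along $\sigma_l\pi_l$ is high.** The first such view can be reached from $c$ in at most $S_i$ steps, keeping $J$ nonnegative. By (F3) and (F1), the pseudo-configuration reached has an $(I,l)$-path, hence one of length at most $g(i-1)$. By (F2) we obtain length at most $D$.

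**Case 2: all these views are low, and two views along $\pi_l$ satisfy $v\prec v'$.** If $\pi_l$ has nonzero effect on $J$, we take its first and last views as $v$ and $v'$. Otherwise $\pi_l$ is a closed walk on views. In both situations there is a walk from $v$ to $v'$ through low views.

Choose a walk $\alpha$ from the view of $c$ to $v$ and a walk $\beta$ from $v$ to $v'$, both through low views and shorter than $S_i$. The path $\alpha\beta^{Ng(i-1)}$ keeps $J$ nonnegative. It ends in a view above $v$ in which some counter is at least $Ng(i-1)$, so this view is high. We conclude as in Case 1, again with length at most $D$.

**Case 3: all these views are low, and those along $\pi_l$ form an antichain.** Since $\tau_l\ge0$ on $J$, the loop $\pi_l$ has effect zero on $J$. It is therefore a closed walk in a graph of at most $S_{i-1}$ views, whose edges are the steps of $\pi_l$ weighted by their full vectors.

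By Lemma 4.1, replace $\pi_l$ by a closed walk in this graph with the same cut effect and length at most $\mu S_{i-1}^{2(d+1)}$. Shorten $\sigma_l$ to fewer than $S_i$ steps. After at most $A$ steps we reach the same view as after $\sigma_l\pi_l$. As $I_{l+1}\subseteq J$, there is an $(I,l+1)$-path from there, and the second induction applies.

It remains to bound $KA+D$. Using $K\le N$ and $5N\le\mu$,
$$KA+D\le 4N\mu^{3\gamma^{i+1}}+N\mu^{1+4(d+1)\gamma^i}\le\mu^{\max(4\gamma^{i+1},\,(4d+6)\gamma^i)}\le g(i),$$
because $\gamma\ge4$ and $\gamma^2\ge4d+6$. ∎

**Corollary 4.3.** $\mathrm{ex}(d)\le d^{d/2}\,2^{O(d)}$.

*Proof.* Lemmas 4.2 and 3.1 give a witness of length at most $(1+Ng(d))^{d+1}\le\mu^{2(d+1)\gamma^{d+2}}$. We have $\mu\le N^{O(d^2)}$ and $\gamma\le5\sqrt d$. ∎

## 5 Lower Bound

### 5.1 Programs with registers and accounts

A *program* $\mathcal R$ has a finite control graph and two kinds of variables. A *register* $x$ ranges over $[0,\mathrm{cap}(x)]$, where $\mathrm{cap}(x)$ is its *capacity*. An *account* ranges over $\mathbb Z$. A transition adds a fixed integer to each variable, and it can be fired if all registers stay in range.

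A *circuit* is a nonempty run that starts in any configuration and returns to exactly that configuration. Let $|\mathcal R|$ be the number of states and transitions. Let $\|\mathcal R\|\ge1$ bound the absolute values of the account updates.

For $B\ge4$, a *$B$-program* is a program in which every transition is of one of two types:

- *short*: it changes each register by at most 2;
- *long*: it adds $B$ or $-B$ to one register of capacity $B$, and does nothing else.

Long transitions provide zero tests, since `x += B; x -= B` can be executed exactly when $x=0$.

In code, `loop [U]` is a fresh state with a self-loop that performs the updates `U`. The instruction `loop {P}` repeats the code `P` any number of times, possibly zero. Pieces of code are joined by transitions with no effect.

### 5.2 Removing long transitions

The following lemma is the core of the construction. It greatly shortens the long transitions at the price of only one additional account.

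**Lemma 5.1.** *Let $k,t\ge1$ and $m=tk+1$. Let $B\ge4$ be even, and put $H_l=B^{(k+1)^l}$. Let $\mathcal R$ be an $H_t$-program with at least $m$ accounts. One can build a $B$-program $\mathcal R'$ that keeps the states and variables of $\mathcal R$ and has the following additional variables: one account, one register of capacity $H_l$ for each $l\in[0,t-1]$, and three registers of capacity $H_t$. For an absolute constant $C$:*

*(a) $|\mathcal R'|\le Cm|\mathcal R|$ and $\|\mathcal R'\|\le Cm\|\mathcal R\|$.*

*(b) If $\mathcal R$ has a circuit of length $L$ from a state $q$ with all registers zero, then $\mathcal R'$ has such a circuit of length at most $CmH_tL$.*

*(c) If $\mathcal R'$ has a circuit of length $L'$, then $L'\ge H_t$, and $\mathcal R$ has a circuit of length at most $L'$.*

*Proof.* Select accounts $a_1,\dots,a_m$ of $\mathcal R$ and call the new account $a_0$. Write $a=(a_0,\dots,a_m)$, and let $e_0,\dots,e_m$ be the unit vectors. The new registers are $r_l$, of capacity $H_l$, and $y,y',w$, of capacity $H_t$.

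Put $s_l=lk+1$. An index $j\in[2,m]$ has *level* $l$ if $s_l<j\le s_{l+1}$. Whenever $j\ge 2$ and $l$ occur together below, $l$ is the level of $j$.

**Prices.** Define a linear form $p$ on $\mathbb Z^{m+1}$, called the *price*, by
$$p(e_0)=1,\qquad p(e_1)=1/B,\qquad p(e_j)=p(e_{j-1})/H_l\quad(j\ge2).$$
Since $H_{l+1}=H_l^{k+1}$, we have $p(e_{s_l})=1/H_l$ for all $l\in[0,t]$. In particular $p(e_m)=1/H_t$. Thus the vectors
$$v_*=H_te_m-e_0,\qquad v_1=e_0-Be_1,\qquad v_j=2e_{j-1}-e_0+H_l(e_{s_l}-2e_j)\quad(j\ge2)$$
have price zero. The last nonzero coordinate of $v_j$ is $j$, so $v_1,\dots,v_m$ are linearly independent.

**Proportions.** Put $Y_m=H_t$. For $j=m,\dots,2$ define
$$\lambda_j=\frac{Y_j}{2H_l},\qquad 
Y_{j-1}=\begin{cases}2\lambda_j&\text{if }j-1>s_l,\\[2pt] 2\lambda_j+H_l\sum_{i=s_l+1}^{s_{l+1}}\lambda_i&\text{if }j-1=s_l,\end{cases}$$
and put $\lambda_1=Y_1/B$.

These numbers are positive integers, and all $Y_j$ are at most $H_t$. To see this, suppose that $Y=Y_{s_{l+1}}$ is a positive multiple of $H_{l+1}$. The values $Y_j$ of level $l$ are $Y,Y/H_l,\dots,Y/H_l^{k-1}$, all multiples of $H_l^2$. So each $\lambda_j$ of this level is a multiple of $H_l/2$, and $Y_{s_l}$ is a positive multiple of $H_l$. Moreover $Y_{s_l}\le Y/4+(Y/2)(4/3)<Y$. The assertion follows by downward induction on $l$.

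We also have
$$\sum_{j=1}^m\lambda_jv_j=-v_*.\tag{2}$$
Indeed, in a coordinate $j\in[1,m-1]$, the term $\lambda_jv_j$ contributes $-Y_j$ and the later terms contribute $Y_j$. Coordinate $m$ is $-H_t$ on both sides. Coordinate 0 then agrees because both sides have price zero.

**Macros.** We replace each transition $\theta$ of $\mathcal R$ by a macro with fresh internal states. Let $\eta_j$ be the update of $\theta$ on $a_j$, and put $\Delta=\|\mathcal R\|$. The macro uses the following pieces. The multipliers $\kappa_j$ are specified afterwards.

```
up(x):     a += -Δ e_0 ;  loop [ x += 1, a += Δ e_m ]
down(x):   a += -Δ e_0 ;  loop [ x -= 1, a += Δ e_m ]
check(x):  up(x) ; down(x)

call_1:    r_0 += B ;
           loop [ r_0 -= 1, y -= 1, a += -κ_1 e_1 ] ;
           r_0 += B ; r_0 -= B ;
           a += κ_1 e_0

call_j:    y' += 2, a += κ_j (2 e_{j-1} - e_0) ;
(j ≥ 2)    loop [ r_l += 1, y -= 2, w += 1, a += κ_j (e_{s_l} - 2 e_j) ] ;   (*)
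           loop [ r_l -= 1 ]
```

The macro for $\theta$ is as follows. The `if` and `for` instructions are resolved when the program is built.

```
if θ is long on x:  up(x) or down(x), according to its sign
otherwise:          θ without its updates of a_1, ..., a_m
up(y)
for j = m, m-1, ..., 2:
    loop { call_j } ; check(y)
    loop [ y' -= 1, y += 1 ] ; check(y')
    if j = s_l + 1:  loop [ w -= 1, y += 1 ] ; check(w)
loop { call_1 } ; check(y)
```

An occurrence of `up` or `down` is called a *sweep*. Let $\nu$ be the number of sweeps in the macro, so $2\le\nu=O(m)$. An execution of the macro performs each sweep exactly once. We set
$$\kappa_j=\nu\Delta+\eta_j\ \ge 1.$$
The only long transitions of $\mathcal R'$ act on $r_0$, which has capacity $B$. So $\mathcal R'$ is a $B$-program, and (a) holds.

An execution of a macro is *tight* if the loop of every sweep is iterated $H_t$ times and every execution of a loop $(*)$ has $H_l$ iterations. By the capacities, more iterations are impossible. A tight sweep acts on its register exactly as a long transition does. Hence a tight `check(x)` has $x=0$ before and after.

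**Claim 1.** *The effect on $a$ of an execution of a macro has price at most zero, with equality iff the execution is tight.*

A sweep with $i$ iterations has price $\Delta(i/H_t-1)$. In `call_1`, the long transitions force exactly $B$ iterations, so its effect is $\kappa_1v_1$, of price zero. For $j\ge2$, a `call_j` with $i$ iterations of $(*)$ has effect
$$\kappa_jv_j-\kappa_j(H_l-i)(e_{s_l}-2e_j).$$
Here $p(e_{s_l}-2e_j)>0$, because $p(e_j)\le p(e_{s_l})/4$. No other instruction changes $a$, so the claim follows.

**Claim 2.** *A tight execution that starts with $y'=w=0$ has effect $\sum_j\eta_j\lambda_jv_j$ on $a$.*

After `up(y)` we have $y=Y_m$. Suppose that stage $j\ge2$ begins with $y=Y_j$ and $y'=0$. Each call subtracts $2H_l$ from $y$, adds 2 to $y'$, and adds $H_l$ to $w$. The check on $y$ forces exactly $\lambda_j$ calls. The other checks force $y'$, and at the end of a level also $w$, to be moved entirely into $y$. So the next stage begins with $y=Y_{j-1}$ and $y'=0$. Likewise, there are exactly $\lambda_1$ executions of `call_1`.

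Each sweep has effect $\Delta v_*$. By (2), the total effect is
$$\nu\Delta v_*+\sum_j(\nu\Delta+\eta_j)\lambda_jv_j=\sum_j\eta_j\lambda_jv_j,$$
which proves the claim.

**Proof of (b).** Suppose that $\theta$ is enabled in $\mathcal R$ and that the new registers are zero. Then the tight execution just described exists, provided we empty $r_l$ at the end of each call. Indeed, the $\lambda_j$ are integers and $y,y',w$ never exceed $H_t$. This execution has length $O(mH_t)$ and leaves the new registers at zero.

Concatenate these executions along the given circuit. The $\eta_j$ sum to zero along it, and the $\lambda_j$ do not depend on $\theta$. By Claim 2 the result is a circuit.

**Proof of (c).** First, a circuit cannot stay inside a macro. It would be confined either to a single self-loop or to one `loop {call_j}`. Every self-loop changes a register, so the first case is impossible. In `loop {call_j}` exactly one transition changes $a_0$, so the circuit cannot use that transition. Without it, the only cycles left are the self-loops.

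After rotation, a circuit of $\mathcal R'$ is therefore a concatenation of executions of macros, say for $\theta_1,\dots,\theta_n$. Its total price is zero, so all these executions are tight by Claim 1. In particular $L'\ge H_t$.

Every tight execution ends with $y'=w=0$, because of the checks in stage 2. Since we are on a circuit, every execution also starts with $y'=w=0$. Claim 2 now gives
$$\sum_{j=1}^m\Big(\sum_{i=1}^n\eta_j(\theta_i)\Big)\lambda_jv_j=0.$$
By linear independence, $\sum_i\eta_j(\theta_i)=0$ for every $j$. On all other variables of $\mathcal R$, a tight macro acts exactly as its transition. So $\theta_1\cdots\theta_n$ is a circuit of $\mathcal R$. ∎

### 5.3 From programs to VASS

For large $d$ put
$$t=\lceil\log d\rceil,\qquad k=\Big\lfloor \frac d{t^2}\Big\rfloor,\qquad m=tk+1,\qquad b=\Big\lfloor\frac{d-m-12}{2t+7}\Big\rfloor,\qquad E(d)=(k+1)^{tb}.$$
Then $d/2-O(d/\log d)\le tb\le d/2$ and $d/t^2<k+1\le d$. Hence
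$$d^{d/2}(\log d)^{-d}\,2^{-O(d)}\le E(d)\le d^{d/2}.\tag{3}$$
Also $(Cm)^b=2^{O(d)}$, since $b=O(d/\log d)$.

A *counter machine* here is nondeterministic. It has three counters, initially zero, with increments, decrements and zero tests. It *halts* if it can reach its final state, which has no outgoing transition.

**Lemma 5.2.** *Let $d$ be large, let $B\ge4$ be even, and let $M$ be a counter machine. In time polynomial in $2^d$, $|M|$ and $\log B$, one can build an initialized VASS $\mathcal V$ of dimension $d$ with a counter $z$ as follows. It has $2^{O(d)}|M|$ states and transitions, its updates have absolute value at most $\max(B,2^{O(d)})$, and its initial vector is zero. Moreover:*

*(i) If $M$ halts within $B^{E(d)}$ steps, then $\mathcal V$ has a run $c_0\to^*c\to^+c'$ in which $c'$ differs from $c$ only by a larger value of $z$.*

*(ii) If $\mathcal V$ has a run $c_0\to^*c\to^+c'$ with $c\preceq c'$, then this run has length at least $B^{E(d)}$, and $M$ halts within $B^{E(d)}$ steps.*

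*Proof.* Put $G_l=B^{(k+1)^l}$ and $B_i=G_{ti}$, so that $B_0=B$ and $B_b=B^{E(d)}$.

**The programs.** We define a $B_b$-program $\mathcal R_b$. It has $m$ unused accounts and four registers of capacity $B_b$, namely the counters of $M$ and a clock. From a state `start`, it tests all four registers for zero. It then simulates $M$, incrementing the clock after each step. In the final state of $M$ it may decrement the registers and return to `start`.

Every circuit passes through `start`, and so shows that $M$ halts within $B_b$ steps. Conversely, such a computation of $M$ yields a circuit of length $O(B_b)$ from `start` with all registers zero.

Applying Lemma 5.1 $b$ times gives a $B_i$-program $\mathcal R_i$ for $i=b-1,\dots,0$. The program $\mathcal R_0$ has $m+b$ accounts and $4+b(t+3)$ registers. Its set of capacities is $\{G_0,\dots,G_{tb}\}$. Furthermore $|\mathcal R_0|=2^{O(d)}|M|$ and $\|\mathcal R_0\|=2^{O(d)}$.

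**The VASS.** It has counters $x,\bar x$ for each register $x$, one counter for each account, and four further counters $\bar a,u,u',z$. This makes $b(2t+7)+m+12\le d$ counters. The remaining ones are unused.

Its *main part* is a copy of $\mathcal R_0$. Each transition also updates $\bar x$ so as to preserve $x+\bar x$. It updates $\bar a$ so as to preserve the sum of $\bar a$ and all accounts. Finally, it increments $z$.

The main part is preceded by the following *initializer*, in which $x_l$ is a fixed register of capacity $G_l$.

```
u += B
for l = 0, ..., tb:
    loop [ u -= 1, u' += 1, x̄ += 1 for every register x of capacity G_l ]
    loop [ u' -= 1, u += 1 ]
    k times:
        loop { u -= 1 ;
               loop [ x̄_l -= 1, x_l += 1, u' += 1 ] ;
               loop [ x_l -= 1, x̄_l += 1 ] }
        loop [ u' -= 1, u += 1 ]
loop [ u -= 1, add 1 to ā and to every account ]
go to start
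```

The instructions `for` and `k times` are unrolled. The capacities are never written down, so the bounds on size and construction time hold.

By induction, round $l$ of the initializer begins with $u+u'\le G_l$. Its first loop therefore leaves $x+\bar x\le G_l$ for all registers of capacity $G_l$. Each of the $k$ repetitions then multiplies $u+u'$ by at most $G_l$, which gives the bound $G_{l+1}$ for the next round. Thus **every run in the main part satisfies $x+\bar x\le\mathrm{cap}(x)$ for all registers**.

If all loops are iterated maximally, we enter `start` with $x=0$ and $\bar x=\mathrm{cap}(x)$ for all registers. In that case $\bar a$ and every account hold $G_{tb+1}=B_b^{k+1}$.

**Proof of (i).** By Lemma 5.1(b), $\mathcal R_0$ has a circuit from `start` with all registers zero. Its length is at most
$$O(B_b)\prod_{i=1}^b(CmB_i)\le2^{O(d)}B_b^3,$$
because $B_{i+1}\ge B_i^2$. Each step changes $\bar a$ and the accounts by at most $2^{O(d)}$. For large $d$ we have $k\ge3$, and $B_b\ge4^{E(d)}$ exceeds the factor $2^{O(d)}$. So the initial supply $B_b^{k+1}$ suffices to execute the circuit in $\mathcal V$. It increases $z$ and restores all other counters.

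**Proof of (ii).** The path from $c$ to $c'$ is nonempty, closed, and has nonnegative effect. No such path lies in the initializer. Indeed, every self-loop there decrements a counter, and every other closed path decreases $u$.

So the path lies in the main part. The preserved sums force its effect to be zero on all registers and accounts. Since $0\le x\le x+\bar x\le\mathrm{cap}(x)$ throughout, it is a circuit of $\mathcal R_0$.

Lemma 5.1(c) now gives circuits of $\mathcal R_1,\dots,\mathcal R_b$ of nonincreasing lengths. The circuit of $\mathcal R_{b-1}$ has length at least $B_b$, and the circuit of $\mathcal R_b$ shows that $M$ halts within $B_b$ steps. ∎

We can now state the main theorem. The Exponential Time Hypothesis (ETH) [11] implies that 3-SAT with $n$ variables cannot be solved in deterministic time $2^{o(n)}$.

**Theorem 5.3.**

*(I) For all large $d$,*
$$d^{d/2}(\log d)^{-d}\,2^{-O(d)}\ \le\ \mathrm{ex_b}(d)\ \le\ \mathrm{ex}(d)\ \le\ d^{d/2}\,2^{O(d)}.$$
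*In particular, both exponents are $d^{(1/2+o(1))d}$.*

*(II) The generalized unboundedness problem and the boundedness problem can be solved in nondeterministic space $d^{d/2}2^{O(d)}\log N$ and in deterministic time $N^{d^{d/2}2^{O(d)}}$.*

*(III) Let $0<\varepsilon<1/2$. Neither problem can be solved in nondeterministic space $O(d^{(1/2-\varepsilon)d}\log N)$. Under ETH, neither can be solved in deterministic time $N^{O(d^{(1/2-\varepsilon)d})}$.*

*Proof.* (I) The upper bound is Corollary 4.3. For the lower bound, apply Lemma 5.2 to a machine that halts at once. Take any even $B\ge2^{C'd}$, where $C'$ is a large constant. The VASS is unbounded and has magnitude $N=B+1\le B^2$. All its self-covering runs have length at least $B^{E(d)}\ge N^{E(d)/2}$, and (3) concludes. These VASS have $N^{O(1)}$ transitions, so the bound also holds in terms of unary input size.

(II) Guess a witness of length at most $N^{\mathrm{ex}(d)}$ step by step. It suffices to store the current configuration, the configuration at the start of the current loop, the index of that loop, the set of counters increased by earlier loops, and a step count. The time bound follows by searching the configuration graph of this algorithm. For boundedness we also use that nondeterministic space is closed under complement [10].

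(III) We use the standard simulation of Turing machines by counter machines [8]. For a fixed nondeterministic Turing machine there is a constant $C''$ with the following property. From an input $\xi$ one can compute a counter machine $M_\xi$ in polynomial time. It halts within $2^{C''s}$ steps if $\xi$ is accepted in work space $s\ge\log|\xi|$, and it does not halt if $\xi$ is not accepted.

Apply Lemma 5.2 to $M_\xi$, with $B=4$ and the least admissible $d$ such that $E(d)\ge C''s$. By (3),
$$d^{(1/2-\varepsilon)d}=s^{1-2\varepsilon+o(1)}\qquad\text{and}\qquad 2^{O(d)}=s^{o(1)}.$$
So the VASS is built in time $s^{o(1)}|\xi|^{O(1)}$, and its magnitude obeys the same bound. If the Turing machine works in space $s$ on $\xi$, then $\xi$ is accepted iff the VASS is unbounded. This in turn holds iff the VASS satisfies the property with $K=1$ that asks for a positive effect on $z$ and a nonnegative effect elsewhere.

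For the space bound take $s=2^{|\xi|}$. An algorithm with the excluded space bound would give $\mathrm{NSpace}(2^n)\subseteq\mathrm{NSpace}(2^{(1-\varepsilon)n})$, using closure under complement. This contradicts the nondeterministic space hierarchy theorem.

For the time bound, let $\xi$ be a 3-CNF formula with $n$ variables and take $s=O(n)$. Then $N=n^{O(1)}$, and an algorithm with the excluded time bound would decide satisfiability in time $2^{n^{1-2\varepsilon+o(1)}}$. ∎

## 6 Other Applications

We consider the following questions about an initialized VASS.

- *Termination:* are all runs finite?
- *Place boundedness:* does a given counter take only finitely many values?
- *Simultaneous unboundedness:* can all counters in a given set be made arbitrarily large at the same time?
- *Regularity:* is the language of firable transition sequences regular?
- *Strong promptness:* is there a bound on the number of consecutive steps taken from a given set of internal transitions?
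- *Reversal-boundedness:* is there a bound on the number of alternations between increasing and decreasing a given counter?

**Corollary 6.1.** *Parts (II) and (III) of Theorem 5.3 hold for each of these problems.*

*Proof.* By [6, Lemma 3.1 and Section 3.3], which builds on [19], simultaneous unboundedness and nonregularity are each equivalent to a disjunction of generalized unboundedness properties of the same VASS. These properties have $K\le\max(d,2)$ and finite endpoints in $\{-1,0,1\}$. They come from explicit families whose members are described by $d^{O(1)}$ bits and can be guessed. This gives the upper bounds for these two problems and for place boundedness.

The other three problems reduce to place boundedness with one more counter and at most twice as many states:

- For termination, count the steps.
- For strong promptness, allow a jump to a copy of the VASS that has only the internal transitions, and count the steps taken there.
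- For reversal-boundedness, store the current direction of the given counter in the state and count its changes.

For the lower bounds, use the VASS of Lemma 5.2. Either it has finitely many runs, or it has an infinite run along which $z$ tends to infinity. This settles termination, place boundedness and simultaneous unboundedness. It also settles strong promptness, by declaring all transitions internal. For reversal-boundedness, follow each transition by an increment and a decrement of a fresh counter.

For regularity, add a sink state, entered from every state, with a self-loop $\theta$ that decrements $z$. In the first case the language is finite. In the second case, let $\alpha$ and $\beta$ be the two paths of Lemma 5.2(i), and let $\theta'$ be the transition that then enters the sink. The word $\alpha\beta^i\theta'\theta^j$ is firable iff $j\le z_0+iz_1$, for constants $z_0\ge0$ and $z_1>0$. So the language is not regular.

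These changes add at most one counter and increase the magnitude polynomially, so the proof of Theorem 5.3(III) applies. ∎

## 7 Concluding Remarks

The optimal exponent for boundedness and for generalized unboundedness is $2^{(1/2+o(1))d\log d}$. Coverability can be solved in nondeterministic space $2^{O(d)}\log N$ [13], so Theorem 5.3(III) separates the two problems unconditionally. The constant $1/2$ has the same source in both proofs: raising a length to the power $d^{1-o(1)}$ requires two bounded counters, and two are enough.

Our two bounds on the exponent still differ by a factor $(\log d)^d2^{O(d)}$. The loss arises because only about $d/\log d$ counters serve as accounts, and these are divided among about $\log d$ levels. We do not know whether the exponent is $d^{d/2}2^{\pm O(d)}$. The lower-bound instances also have exponentially many states in $d$, because macros are inlined, and we have not tried to reduce this number.
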